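# Explicit and optimal-order bounds for Stein degrees on log Calabi–Yau fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiang and Qu proved that a boundary divisor of coefficient at least $t$, on a $d$-dimensional generalised log Calabi–Yau fibration of Fano type, has Stein degree bounded by an unspecified function of $d$ and $t$. We give a closed formula for such a bound in every dimension. Its proof uses neither boundedness of Fano varieties, nor boundedness of complements, nor any ACC theorem. We also prove a bound $C/t$, with $C$ depending only on the dimension, and show that this order in $t$ is optimal. Both bounds depend only on the dimension over the image of the divisor. Both hold for horizontal divisors without the Fano type assumption.

## 1. Introduction

All fields have characteristic zero. Let $(X,B+\mathbf M)\to Z$ be a generalised log Calabi–Yau fibration over a field $k$. This means that $X\to Z$ is a contraction of normal varieties, $(X,B+\mathbf M)$ is generalised lc, and $K_X+B+\mathbf M_X\sim_{\mathbb R}0/Z$.

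The *coefficient* of a prime divisor $S$ over $X$ is $1$ minus its generalised log discrepancy. If $T\subseteq Z$ is the image of $S$, the *Stein degree* $\operatorname{sdeg}(S^{\rm nor}/T)$ is the degree of the algebraic closure of $k(T)$ in $k(S)$.

### Known results

Suppose that $S$ has coefficient at least $t>0$.

* Birkar [Bir22] bounded the Stein degree of horizontal lc centres and conjectured a bound for horizontal boundary divisors.
* Birkar and Qu bounded $\operatorname{sdeg}(S^{\rm nor}/T)$ in terms of $t$ and the relative dimension when $T=Z$, and when $T$ is a divisor and $X/Z$ is of Fano type. See [BQ25a] for algebraically closed fields and [BQ26] for arbitrary fields. For vertical divisors the Fano type assumption cannot be dropped [BQ25b].
* The case $Z=\operatorname{Spec}k$, for ordinary pairs with rational boundary, was announced independently in [OAI]. I know that work only through its description in [BQ26] and [JQ].
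* Jiang and Qu [JQ, Theorems 1.1 and 1.2] gave a bound in terms of $t$ and $\dim X$ for arbitrary $T$, when $X/Z$ is of Fano type.

These are existence theorems. To my knowledge, no explicit bound was known in general dimension, even for $t=1$, and the growth as $t\to0$ had not been determined.

### The new result

**Theorem 1.1.** Let $(X,B+\mathbf M)\to Z$ be a generalised log Calabi–Yau fibration over $k$. Let $S$ be a prime divisor over $X$ with coefficient at least $t>0$ and image $T\subseteq Z$. If $T\ne Z$, assume that $X$ is of Fano type over $Z$. Put
$$
n=\begin{cases}\dim X-\dim Z&\text{if }T=Z,\\ \dim X-\dim T-1&\text{if }T\neq Z.\end{cases}
$$
If $n=0$, the Stein degree is $1$. If $n\geq1$, the following hold.

**(A) Explicit bound.** Let $Q(n,t)=\lfloor 6n^2\,n!/t\rfloor^{\,n}$. Then
$$
\operatorname{sdeg}(S^{\rm nor}/T)\quad\text{divides}\quad \operatorname{lcm}\bigl(1,2,\dots,Q(n,t)\bigr)^{2n}.
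$$

**(B) Optimal order in $t$.** There is a constant $C_n$, depending only on $n$, such that
$$
\operatorname{sdeg}(S^{\rm nor}/T)\le C_n/t .
$$
One may take $C_1=2$ and $C_2=22$.

Since $\operatorname{lcm}(1,\dots,Q)<3^Q$ [Han], part (A) bounds the Stein degree by $9^{nQ(n,t)}$. It makes the constants in all the results listed above explicit.

Section 7 gives birational examples with Stein degree $2/t$, for every $n\ge1$ and arbitrarily small $t$. So the order in (B) is optimal, and so is $C_1=2$.

The theorem also weakens the hypothesis of [JQ, Theorem 1.1]. For a birational contraction $X\to Z$ it suffices that $Z$ be of klt type: push the generalised pair down to $Z$ and apply Theorem 1.1 to the identity map of $Z$.

Neither part implies the other. The bound in (A) is not of optimal order in $t$. The constant in (B) involves a constant from Birkar's boundedness theorem, and I do not obtain an explicit value for it in general dimension.

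### Method and credit

The main new ingredient is Theorem 4.5. Suppose that the field of constants of every point of an ample divisor has degree divisible by $q$. Then the dimensions of the associated adjoint linear systems are constant modulo $q$, so they can grow only by large jumps. We combine this with the cutting down of lc centres to produce very singular divisors defined over a regular extension of the ground field.

The divisibility of Euler characteristics comes from [ELW] and [Kol13b]. The cutting technique is that of Angehrn–Siu [AS], as developed by Tsuji, Hacon–McKernan [HM] and Takayama [Tak].

Lemma 3.2 refines the plt blow-up and adjunction argument of [JQ], which builds on [Xu]. The use of Mori fibre spaces follows [BQ25a]. For (B), the new points are to track the product of the coefficient and the degree throughout the induction, and the semipositivity estimate of Lemma 6.1.

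## 2. Conventions and quoted results

A *variety* is quasi-projective and geometrically integral. Prime divisors and lc places are taken over the given ground field, and need not be geometrically irreducible. The components of an snc divisor are smooth. Ordinary pairs have effective rational boundary. For a possibly non-effective boundary we say *sub-klt*.

A *Calabi–Yau pair over $k$* is a projective generalised lc pair with $K_X+B+\mathbf M_X\equiv0$.

For a finitely generated extension $L/k$, let $c(L/k)$ be the degree of the algebraic closure of $k$ in $L$. For an integral scheme $V$ or a point $y$, write $c(V/k)=c(k(V)/k)$ and $c(y/k)=c(k(y)/k)$. Thus $\operatorname{sdeg}(S^{\rm nor}/T)=c(S/k(T))$. For $k\subseteq L\subseteq L'$, linear disjointness gives
$$
c(L/k)\ \mid\ c(L'/k)\ \mid\ c(L/k)\,c(L'/L). \tag{2.1}
$$
A finitely generated extension $k'/k$ is *regular* if $c(k'/k)=1$. In that case $V_{k'}$ is integral and $c(V_{k'}/k')=c(V/k)$.

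We use resolution of singularities, Bertini's theorem, Kawamata–Viehweg and Nadel vanishing, and the following results.

**(F1) The MMP** ([BCHM]; over arbitrary fields see [BQ26, §3]).

* A projective $\mathbb Q$-factorial klt pair with non-pseudo-effective log canonical divisor has an MMP ending in a Mori fibre space.
* Any finite set of exceptional divisors of log discrepancy at most $1$ over a klt pair is exactly the set of exceptional divisors of some $\mathbb Q$-factorial projective birational model.
* On a $\mathbb Q$-factorial variety of Fano type over a base, every $\mathbb Q$-divisor has a terminating MMP over that base, and nef $\mathbb Q$-divisors are semiample. The MMP preserves Fano type.

**(F2) The different** [Kol13a, Theorem 3.36 and Chapter 4]. Let $(Y,E+B')$ be $\mathbb Q$-factorial and plt, with $E$ prime. Then $E$ is normal and $(E,\operatorname{Diff}_E B')$ is klt. At a general geometric point of a prime divisor $P\subset E$, a transversal slice of $(Y,E)$ is formally a cyclic quotient $(\mathbb A^2,\{y=0\})/\mu_m$. The coefficient of $P$ in the different is $1-(1-\sigma)/m$, where $\sigma$ is the intersection number of $\{y=0\}$ with the preimage of $B'$. In particular $\sigma<1$, and this coefficient is at least $\sigma$.

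**(F3) The canonical bundle formula** [Kaw], [Amb, Theorem 0.2]. Let $g:Y\to V$ be a contraction of normal projective varieties with $K_Y+\Gamma\sim_{\mathbb Q}g^*L$. Suppose that $(Y,\Gamma)$ is sub-klt over the generic point of $V$. Suppose also that either $\Gamma\ge0$, or $(Y,\Gamma)$ is log smooth and $g_*\mathcal O_Y(-\lfloor\Gamma\rfloor)$ has rank one.

For a prime divisor $P$ over $V$, let $t_P$ be the lc threshold of the pullback of $P$ over its generic point. Then, on all sufficiently high resolutions $\mu:V'\to V$,
$$
\mu^*L=K_{V'}+\sum_P(1-t_P)P+M_{V'},
$$
where the divisors $M_{V'}$ are nef and compatible with pullback. If $\Gamma\ge 0$ and $(Y,\Gamma)$ is klt, this defines a generalised klt pair on $V$. The statement descends from $\bar k$ to $k$, because thresholds commute with base change and every model over $\bar k$ is dominated by one defined over $k$.

The last two results are used only for (B), over algebraically closed fields.

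**(F4) Semipositivity** (Fujita and Kawamata; see [Vie, Chapter 2]). Let $h:Y\to\Gamma$ be a surjection from a smooth projective variety to a smooth projective curve. Let $L\sim_{\mathbb Q}K_{Y/\Gamma}+\Delta$ be a Cartier divisor, with $\Delta$ snc and with coefficients in $[0,1)$. Then $\deg h_*\mathcal O_Y(L)\ge0$.

**(F5) Boundedness** [Bir21]. There is $\delta_n$ such that every terminal Fano $n$-fold has a very ample divisor $H=-mK$ with $H^n\le\delta_n$. For del Pezzo surfaces one can take $\delta_2=9$.

## 3. Reductions

We start with the usual tie-breaking and connectedness statements, over $k$.

**Lemma 3.1.** Let $f:X\to Z$ be a contraction of normal varieties, $z\in Z$ a point, and $A$ an ample $\mathbb Q$-divisor on $X$. Suppose that $(X,\Delta_0)$ is a klt pair over a neighbourhood of $z$. Let $D\ge0$ be a $\mathbb Q$-Cartier $\mathbb Q$-divisor such that $(X,\Delta_0+D)$ is not klt at some point over $z$.

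Then there are rational numbers $\lambda\in(0,1]$ and $\eta>0$, with $\eta$ arbitrarily small, and $0\le G\sim_{\mathbb Q}\eta A$, such that $\Delta=\Delta_0+\lambda D+G$ has the following properties over a neighbourhood of $z$.

1. The pair $(X,\Delta)$ is lc with exactly one lc place $E$. The image $V$ of $E$ in $Z$ contains $z$, and $E$ is a non-klt place of $(X,\Delta_0+D)$.
2. If $-(K_X+\Delta)$ is $f$-ample, then $V$ is normal at $z$ and $c(E/k(V))=1$.

*Proof.* Take a log resolution $\pi:Y\to X$ and an snc divisor $\sum E_i$ containing the exceptional locus and the transforms of $\Delta_0$ and $D$. We can choose them, together with general positive rational numbers $f_i$, so that $\pi^*A-\sum f_iE_i$ is ample. Let $A'$ be a general effective $\mathbb Q$-divisor in this $\mathbb Q$-linear class, with small coefficients.

Consider the $E_i$ whose images in $Z$ contain $z$. Let $a_i>0$ be their log discrepancies for $(X,\Delta_0)$, and put $d_i=\operatorname{ord}_{E_i}D$. For small general $\eta$, the minimum
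$$\lambda=\min_{d_i>0}\frac{a_i-\eta f_i}{d_i}$$
is attained at exactly one index. That index also minimises $a_i/d_i$, whose minimum is at most $1$. Taking $G=\eta\,\pi_*(A'+\sum f_iE_i)$ proves (1).

Shrink $Z$, write $K_Y+E+\Gamma=\pi^*(K_X+\Delta)$, and put $h=f\circ\pi$. The divisor $-\lfloor\Gamma\rfloor$ is effective and $\pi$-exceptional. Under the hypothesis of (2), vanishing gives $R^1h_*\mathcal O_Y(-\lfloor\Gamma\rfloor-E)=0$. So $\mathcal O_Z\to h_*\mathcal O_E(-\lfloor\Gamma\rfloor)$ is surjective. It factors through the subsheaf $h_*\mathcal O_E$, hence $h_*\mathcal O_E=\mathcal O_V$. Since $E$ is smooth, (2) follows. ∎

The next lemma lowers the dimension. The degree may drop by a factor $\nu$, but the coefficient then rises by the same factor.

**Lemma 3.2.** Let $f:X\to Z$ be a contraction of normal varieties, and let $z\in Z$ be a point with closure $V$. Let $(X,\Delta_0)$ be klt with $-(K_X+\Delta_0)$ $f$-ample. Assume one of the following:

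* (a) $V\ne Z$;
* (b) $Z=\operatorname{Spec}k$, and there is a $\mathbb Q$-Cartier $D\ge0$ such that $(X,\Delta_0+D)$ is not klt and $-(K_X+\Delta_0+D)$ is ample.

Let $S$ be a prime divisor over $X$ whose image in $Z$ contains $z$, with coefficient at least $b>0$ for $(X,\Delta_0)$. Then one of the following holds.

1. $S$ has image $V$, and $c(S/k(z))=1$.
2. We are in case (b), and $b\,c(S/k)\le2$.
3. There are an integer $1\le \nu<1/b$, a klt Calabi–Yau pair over $k(z)$ of dimension $\dim X-\dim V-1$, and a component $P$ of its boundary with coefficient at least $\nu b$, such that
$$c(S/k)\mid \nu\,c(P/k).$$
If $S$ has image $V$, then also $c(S/k(z))\mid\nu\,c(P/k(z))$.

*Proof.* We may shrink $Z$ around $z$ and assume that it is affine. In case (a), let $D$ be the pullback of a sum of many general divisors containing $V$, with small coefficients and large total weight. Then $(X,\Delta_0+D)$ is klt away from $f^{-1}(V)$ and is not klt over $z$.

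In both cases Lemma 3.1 gives $\Delta\ge\Delta_0$ such that $-(K_X+\Delta)$ is ample and $(X,\Delta)$ is lc with a unique lc place $E$. This place has image $V$, and $c(E/k(z))=1$. If $S=E$, we get (1). Assume $S\neq E$.

Add a general member of $|-(K_X+\Delta)|_{\mathbb Q}$ to $\Delta$. This gives an lc pair $(X,B)$ with $K_X+B\sim_{\mathbb Q}0$ and unique lc place $E$.

For $s<1$ close to $1$, the pair $(X,s\Delta+(1-s)\Delta_0)$ is klt and log Fano over $Z$, and both $E$ and $S$ have positive coefficient for it. By (F1), there is a $\mathbb Q$-factorial model $Y\to X$ on which $E$ and $S$ are divisors and which extracts nothing else. It is of Fano type over $Z$. The crepant pair $(Y,B_Y)$ is plt, with $B_Y\ge E+bS$.

Run a $(-E)$-MMP over $Z$. It is crepant for $(Y,B_Y)$ and does not contract $E$, so the pair stays plt. We claim that either (2) holds, or on some model in this MMP $S$ is a divisor that meets $E$ at a point over $z$.

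* Suppose that some step contracts $S$. Take a point of $S$ over $z$. The fibre of the contraction through it has positive dimension and lies in $S$. It meets $E$, since $E$ is ample on it.
* Suppose that $S$ survives and we are in case (a). As $E$ is vertical, the MMP ends with $-E$ nef over $Z$. The fibre over $z$ is connected and meets $E$, so it is contained in $E$. It also meets $S$.
* Suppose that $S$ survives and we are in case (b). The MMP ends with a Mori fibre space $Y\to U$ on which $E$ is relatively ample. If $S\cap E=\emptyset$, then $S\to U$ is finite. The generic fibre of $Y\to U$ is then a curve, and $S$ dominates $U$. Hence $b\,[k(S):k(U)]\le2$, which gives (2) by (2.1).

This proves the claim. On the model just found, let $P$ be a component of $S\cap E$ through a point over $z$. As $S$ is $\mathbb Q$-Cartier, $P$ is a prime divisor on $E$, and it dominates $V$.

Choose a prime divisor $\widetilde P\subset S^{\rm nor}$ over $P$, and put $\nu=[k(\widetilde P):k(P)]$. Then $S$ has at least $\nu$ branches at a general geometric point of $P$. Each contributes at least $b$ to the number $\sigma$ in (F2). So $P$ has coefficient at least $\nu b$ in the different on $E$, and $\nu b<1$. The generic fibre of $E\to V$, with this different, is the required Calabi–Yau pair.

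Finally, let $\kappa=k$, or let $\kappa=k(z)$ if $S$ has image $V$. The normal local ring of $S^{\rm nor}$ at $\widetilde P$ contains $\kappa$. It therefore contains the algebraic closure of $\kappa$ in $k(S)$, and that field embeds in $k(\widetilde P)$. By (2.1),
$$c(S/\kappa)\mid c(\widetilde P/\kappa)\mid\nu\,c(P/\kappa).\qquad∎$$

Put $\Lambda(n,b)=\operatorname{lcm}(1,\dots,Q(n,b))$. We shall prove the following two statements. In both, $S$ is a prime divisor over a Calabi–Yau pair of dimension at most $n$, over any field $k$.

* $\mathbf A_n$: if $S$ has coefficient greater than $b>0$, then $c(S/k)\mid\Lambda(n,b)^{2n-1}$.
* $\mathbf B_n$: if $S$ has coefficient at least $b>0$, then $b\,c(S/k)\le C_n$.

**Proposition 3.3.** Theorem 1.1 holds for $n=0$. For a given $n\ge1$, part (A) follows from $\mathbf A_n$, and part (B) follows from $\mathbf B_n$ with the same constant.

*Proof.* If $T=Z$, restrict to the generic fibre. Suppose that $T\ne Z$, shrink $Z$ to be affine, and fix $0<b<t$. We first construct an ordinary klt pair $(X,\Delta_0)$, with $-(K_X+\Delta_0)$ ample, for which $S$ has coefficient greater than $b$.

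Choose a klt pair $(X,\Gamma)$ with $A=-(K_X+\Gamma)$ ample. Take a log resolution $\pi:W\to X$ on which $S$ is a divisor and $\mathbf M$ descends. Let $B_W$ and $\Gamma_W$ be the crepant boundaries. For small $\epsilon>0$, all coefficients of $\Xi=(1-\epsilon)B_W+\epsilon\Gamma_W$ are less than $1$, and that of $S$ exceeds $b$. We can write
$$(1-\epsilon)\mathbf M_W+\tfrac\epsilon2\pi^*A\sim_{\mathbb R}F+A'\ /Z,$$
where $F\ge0$ is arbitrarily small and $A'$ is a general ample divisor. Then $\Delta_0=\pi_*(\Xi+F+A')$ has the required properties, since $K_X+\Delta_0\sim_{\mathbb R}-\frac\epsilon2A/Z$. A small perturbation makes $\Delta_0$ rational.

Apply Lemma 3.2(a) at the generic point of $T$. Either $c(S/k(T))=1$, or
$$c(S/k(T))\mid\nu\,c(P/k(T)),$$
where $P$ has coefficient greater than $\nu b$ on an $n$-dimensional Calabi–Yau pair over $k(T)$. The second alternative requires $n\ge1$.

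Now $\mathbf B_n$ gives $b\,c(S/k(T))\le C_n$, and we let $b\to t$. Since $\nu<1/b\le Q(n,b)$, the statement $\mathbf A_n$ gives $c(S/k(T))\mid\Lambda(n,b)^{2n}$. For $b<t$ close to $t$ we have $Q(n,b)=Q(n,t)$. ∎

**Lemma 3.4.** Let $S$ have coefficient greater than $b>0$ for a Calabi–Yau pair $(X,B+\mathbf M)$ over $k$. Then there are a regular extension $k'/k$, a normal projective $k'$-variety $X'$ with $1\le \dim X'\le\dim X$, an ample $\mathbb Q$-Cartier prime divisor $S'\subset X'$, and rational numbers $b',\tau$ with $b<b'<\tau$, such that
$$
(X',b'S')\text{ is klt},\qquad -K_{X'}\sim_{\mathbb Q}\tau S',\qquad c(S/k)\mid c(S'/k').
$$

*Proof.* Take a log resolution $\pi:W\to X$ on which $S$ is a divisor and $\mathbf M$ descends. Write the crepant boundary as $B^+-F$, where $B^+$ and $F$ are effective without common components. Then $F$ is exceptional and $K_W+B^++\mathbf M_W\equiv F$. Choose $\epsilon>0$ so that $S$ has coefficient greater than $b$ in $B^+-\epsilon S$.

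The divisor $F-\epsilon S$ is not pseudo-effective. Otherwise, for $H$ ample on $X$, the divisor $\pi^*H+m(F-\epsilon S)$ would be big for every $m$. Pushing forward would give effective divisors $H_m\sim_{\mathbb R}H$ with $\operatorname{ord}_S\pi^*H_m\ge m\epsilon$. This is impossible, since the $\pi^*H_m$ have fixed degree on $W$.

Choose a small effective ample $\mathbb R$-divisor $A$, not containing $S$, such that $F+A-\epsilon S$ is not pseudo-effective. Approximate $B^+-\epsilon S$ closely by a $\mathbb Q$-divisor $\Delta_0$ with the same support and with coefficients in $[0,1)$. Let $b'>b$ be its coefficient along $S$.

The class $\mathbf M_W+A+B^+-\epsilon S-\Delta_0$ is ample, and it is rational after perturbing $A$. Adding a general representative to $\Delta_0$ gives a klt pair $(W,\Delta)$ with $\Delta\ge b'S$ and
$$K_W+\Delta\equiv F+A-\epsilon S.$$

Run a $(K_W+\Delta)$-MMP to a Mori fibre space over some $U$. No step contracts $S$: a general contracted curve in $S$ would have negative degree on $S$ and nonnegative degree on the transform of $F+A$. That transform also has nonnegative degree on a general curve in the final fibres, so $S$ is ample over $U$.

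Let $k'=k(U)$, let $X'$ be the generic fibre, and let $S'$ be the restriction of $S$. Then $X'$ is $\mathbb Q$-factorial of Picard number one, and it carries a klt log Fano boundary containing $b'S'$. This and (2.1) give all the assertions. ∎

If $\dim X'=1$, then $c(S'/k')=2/\tau<2/b$. Hence $\mathbf A_1$ holds, and $\mathbf B_1$ holds with $C_1=2$.

## 4. Divisibility forces large multiplicities

In this section $W$ is a normal projective $k$-variety of dimension $d\ge1$, and $S$ is an effective ample $\mathbb Q$-Cartier $\mathbb Q$-divisor on $W$.

Let $x\in W(k(W))$ be the tautological point. The *width* of $(W,S)$ is
$$
w(W)=\sup\{\operatorname{mult}_xD:\ 0\le D\sim_{\mathbb Q}S\text{ on }W_{k(W)}\}\in(0,\infty).
$$

Take a log resolution $\pi:W'\to W$ of $S$ and put $S'=\pi^*S$. For rational $j>0$, define
$$
h_j(W)=h^0\bigl(W',K_{W'}+\lceil jS'\rceil\bigr).
$$
The nonzero sections counted here are the rational $d$-forms $\omega$ for which $(W',-\operatorname{div}\omega-jS')$ is sub-klt. So $h_j(W)$ is independent of the resolution. It is also unchanged by field extension.

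We use three further notions.

* $(W,S)$ is *$q$-divisible* if $q\mid c(y/k)$ for every scheme-theoretic point $y\in\operatorname{Supp}S$.
* $(W,S)$ is *$\theta$-bounded*, for rational $\theta\ge0$, if $K_W+\Delta\sim_{\mathbb Q}\theta S$ for some $\mathbb Q$-divisor $\Delta\ge S_{\rm red}$. No condition is imposed on singularities.
* A *generic subvariety* is a closed subvariety $V\subseteq W_{k'}$, with $k'/k$ regular, such that $V\to W$ is dominant.

If $V$ is a generic subvariety of positive dimension, we apply all these notions to $V^{\rm nor}$ with the pullback $S_V$ of $S$, over the ground field $k'$.

**Lemma 4.1.** If $(W,S)$ is $q$-divisible, then $h_j(W)\equiv\chi(W',K_{W'})\pmod q$ for all $j>0$.

*Proof.* Let $Y$ be an integral closed subscheme of $\operatorname{Supp}S'$. Then $q\mid c(Y/k)$ by (2.1). The cohomology groups of a coherent sheaf on $Y^{\rm nor}$ are vector spaces over a field of degree $c(Y/k)$, so its Euler characteristic is divisible by $q$. By dévissage, the same holds for every coherent sheaf supported on $S'$ (cf. [Kol13b]).

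Apply this to $\mathcal O(K_{W'}+\lceil jS'\rceil)/\mathcal O(K_{W'})$. Kawamata–Viehweg vanishing gives $h_j(W)=\chi(K_{W'}+\lceil jS'\rceil)$, and the lemma follows. ∎

**Lemma 4.2.** Let $V$ be a generic subvariety of dimension $e\ge1$. If $W$ is $q$-divisible, then so is $V$. If $h_1(W)\ge1$, then $h_1(V)\ge1$.

*Proof.* A point $y'\in\operatorname{Supp}S_V$ maps to a point $y\in\operatorname{Supp}S$. Let $k_y$ be the algebraic closure of $k$ in $k(y)$. The residue field of $y'$ contains $k_y\otimes_kk'$, which is a field of degree $c(y/k)$ over $k'$. This proves the first assertion.

For the second, take a log resolution of $(V^{\rm nor},S_V)$ that maps to $W'$. Spread it out to a smooth projective family $\mathcal V\to U$, where $U$ is smooth and $k(U)=k'$. We obtain a dominant morphism $p:\mathcal V\to W'$. After shrinking $U$, the divisor $p^*S'$ is relatively snc, each fibre maps birationally onto its image, and $h_1$ is constant on the fibres.

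Pass to $\bar k$. At a general point of $\mathcal V$, the differential of $p$ is surjective, and it is injective on the tangent space of the fibre. We can therefore replace $U$ by a smooth subvariety of dimension $d-e$ so that $p$ becomes generically finite and stays dominant.

Choose $\omega\neq0$ with $(W',-\operatorname{div}\omega-S')$ sub-klt. Crepant pullback by a generically finite morphism preserves this property, by the ramification formula (cf. [KM, Proposition 5.20]). Thus $p^*\omega$ is a nonzero section of $K_{\mathcal V}+\lceil p^*S'\rceil$. Its restriction to a general fibre shows that $h_1(V)\ge1$. ∎

We say that a generic subvariety $V\subsetneq W_{k'}$ is *cut out at cost $\gamma$* if there is $0\le\Theta\sim_{\mathbb Q}\gamma S$ on $W_{k'}$ with the following property: near the generic point of $V$, the pair $(W_{k'},\Theta)$ is lc and has exactly one lc place, and the centre of that place is $V$. Note that $W_{k'}$ is smooth there. By convention, $W$ itself is cut out at cost $0$.

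The next lemma is a form of Kawamata's subadjunction; compare [HMX, Theorem 4.2] and [Bir19, §3].

**Lemma 4.3.** Suppose that $W$ is $\theta$-bounded, and that $V$ is cut out at cost $\gamma$, with $0<\dim V<d$. Then $V$ is $\theta'$-bounded for every rational $\theta'>\theta+\gamma$.

*Proof.* Let $\Delta$ and $\Theta$ be as in the definitions, and work over $k'$. Since $V$ is generic, it is not contained in $\operatorname{Supp}\Delta$. On a log resolution $\rho:Y\to W$, write
$$K_Y+E+\Gamma=\rho^*(K_W+\Delta+\Theta),$$
where $E$ is the lc place with centre $V$. Let $g:E\to V^{\rm nor}$ be the induced morphism, and put $\Gamma_E=\Gamma|_E$. Then $K_E+\Gamma_E\sim_{\mathbb Q}g^*((\theta+\gamma)S_V)$, and the horizontal coefficients of $\Gamma_E$ are less than $1$.

By relative vanishing, the map
$$\rho_*\mathcal O_Y(-\lfloor\Gamma\rfloor)\longrightarrow\rho_*\mathcal O_E(-\lfloor\Gamma_E\rfloor)$$
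is surjective. Also $\rho_*\Gamma\ge S_{\rm red}$. We obtain:

> $(*)$ Over an affine open set $U\subseteq W$, every section of $\mathcal O_E(-\lfloor\Gamma_E\rfloor)$ is the restriction of a regular function on $U$ that vanishes on $\operatorname{Supp}S$.

At the generic point of $V$, this shows that $g$ is a contraction satisfying the rank condition of (F3).

Let $P$ be a prime divisor on $V^{\rm nor}$, and let $a>-t_P$ be an integer. Choose $U$ meeting the image of $P$, and choose $\varphi\in k'(V)$ with $\operatorname{ord}_P\varphi=a$.

Suppose that a prime divisor $R\subset E$ has image $P$, multiplicity $m$ in the pullback of $P$, and coefficient $r$ in $\Gamma_E$. Then $r+t_Pm\le1$. Hence $am>r-1$, and so $am\ge\lfloor r\rfloor$.

It follows that the negative components of $\operatorname{div}(g^*\varphi)-\lfloor\Gamma_E\rfloor$ have images not containing $P$. Over $U$ we can remove them by multiplying $\varphi$ by a suitable regular function that does not vanish identically on $P$. Now $(*)$ gives $a\ge0$, and it gives $a\ge1$ if $P\subseteq\operatorname{Supp}S_V$.

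Therefore $t_P\le1$ for all $P$, and $t_P\le0$ for $P\subseteq\operatorname{Supp}S_V$. By (F3),
$$(\theta+\gamma)S_V\sim_{\mathbb Q}K_{V^{\rm nor}}+B_V+M_V,$$
where $B_V\ge(S_V)_{\rm red}$ and $M_V$ is the pushforward of a nef divisor. The divisor $M_V+(\theta'-\theta-\gamma)S_V$ is big, so it is $\mathbb Q$-linearly equivalent to an effective divisor. Adding that divisor to $B_V$ proves the lemma. ∎

The following is the standard cutting step; compare [Kol97, §6].

**Lemma 4.4.** Let $V$ have dimension $e\ge1$ and be cut out at cost $\gamma$. For every $\epsilon>0$, some generic subvariety of dimension less than $e$ is cut out at cost less than $\gamma+e/w(V)+\epsilon$.

*Proof.* Extend the ground field from $k'$ to $k'(V)$, and let $x$ be the tautological point of $V$. Near $x$, both $W$ and $V$ are smooth. If $V\ne W$, then near $x$ the pair $(W,\Theta)$ is lc with non-klt locus $V$.

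Choose a rational $\gamma_1$ slightly larger than $e/w(V)$. For a suitable $\ell$, there is a nonzero section of $\ell\gamma_1S_V$ with multiplicity greater than $\ell e$ at $x$. Multiply a high power of it by a fixed nonzero section of a twist of the conductor ideal. At the price of an arbitrarily small increase in $\gamma_1$, we may thus assume that the section is defined on $V$ itself.

After taking further powers, the section extends to $W$ and $\mathcal I_V(\ell\gamma_1S)$ is globally generated. Let $D$ be $1/\ell$ times the divisor of a general extension. Then
$$D\sim_{\mathbb Q}\gamma_1S,\qquad V\not\subseteq\operatorname{Supp}D,\qquad \operatorname{mult}_x(D|_V)>e.$$
By Bertini's theorem, $(W,\Theta+D)$ is klt outside $V$ near $x$.

The pair $(W,\Theta+D)$ is not lc at $x$. This is clear if $V=W$. Otherwise, let $E$ be the lc place on a log resolution of $(W,\Theta)$ defined over $k'$. Since $x$ is tautological, the fibre $E_x$ is smooth of codimension $e$ in $E$, and its generic points lie on no other boundary component. The pullback of $D$ to $E$ has multiplicity greater than $e$ along $E_x$. So the restricted pair on $E$ is not lc, and the assertion follows by adjunction.

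For small $\delta>0$, the pair $(W,(1-\delta)\Theta)$ is klt near $x$, while $(W,(1-\delta)\Theta+D)$ is not. Near $x$, the non-klt locus of the latter lies in $V\cap\operatorname{Supp}D$.

Apply Lemma 3.1 to the identity of $W$, with $z=x$ and $A=S$. Within the stated cost, we obtain a pair that is lc near $x$ with a unique lc place there. Its centre $V_1\subsetneq V$ is normal at the rational point $x$, so $V_1$ is geometrically integral. It is generic because $x$ maps to the generic point of the original $W$. ∎

**Theorem 4.5.** Suppose that $(W,S)$ is $q$-divisible and $\theta$-bounded, with $h_1(W)\ge1$. Let $N$ be an integer such that
$$N\ge2(d+1)!\qquad\text{and}\qquad q\ge\binom{N-1+d}{d}+2.$$
Then:

1. $(\theta+1)\,w(W)\ge1$.
2. If $h_1(W)\equiv\pm1\pmod q$, then $(\theta+1)\,w(W)\ge\dfrac{N}{2\,d!}-d$.

*Proof.* Write $w=w(W)$ and $h_j=h_j(W)$. We have $\lceil jS\rceil\le jS+\Delta$. So each nonzero form $\omega$ counted by $h_j$ gives an effective divisor
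$$\operatorname{div}\omega+\Delta+jS\sim_{\mathbb Q}(\theta+j)S.$$
Counting conditions at the tautological point gives, for integers $m\ge1$,
$$
h_j>\binom{m-1+d}{d}\quad\Longrightarrow\quad(\theta+j)\,w\ge m. \tag{4.1}
$$
If $h_1\ge2$, then (1) follows by taking $m=j=1$. If $h_1=1$, then (1) follows from (2). By induction on $d$, it thus suffices to prove (2), assuming (1) in lower dimensions.

*Step 1: cutting down to a point.* Let $V$ have dimension $e$ with $0<e<d$, and be cut out at cost $\gamma$. The numerical hypotheses on $N$ and $q$ remain true with $e$ in place of $d$. Lemmas 4.2 and 4.3 and the induction hypothesis give
$$1/w(V)\le\theta+\gamma+1.$$
Hence, up to an arbitrarily small error, applying Lemma 4.4 to $V$ multiplies $\theta+\gamma+1$ by at most $e+1$.

After the first cut, applied to $W$, this quantity is at most $\theta+1+d/w$, again up to a small error. The dimensions of the later centres are distinct and at most $d-1$. Put
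$$u=d!\,(\theta+1+d/w).$$
We reach a zero-dimensional generic subvariety $x\in W(k')$, cut out by a divisor $\Theta$ at a cost $\gamma$ with
$$\theta+\gamma+1\le u+\tfrac12.$$

*Step 2: two sections.* Let $k''$ be the fraction field of $k'\otimes_kk'$. The two embeddings of $k'$ give two copies $(x_1,\Theta_1)$ and $(x_2,\Theta_2)$ over $k''$. Each point is generic in $W$ over the other copy of $k'$. Hence $x_1\notin\operatorname{Supp}\Theta_2$ and $x_2\notin\operatorname{Supp}\Theta_1$. So $x_1$ and $x_2$ are distinct isolated non-klt points of $\Theta_1+\Theta_2$. They lie outside $S$, in the locus over which $\pi$ is an isomorphism.

Put $j=2\gamma+1$ and
$$\Xi=\lceil jS'\rceil-jS'+\pi^*(\Theta_1+\Theta_2).$$
Then $\lceil jS'\rceil-\Xi\sim_{\mathbb Q}S'$ is nef and big. By Nadel vanishing for the multiplier ideal of $\Xi$, the sections of $K_{W'}+\lceil jS'\rceil$ separate $x_1$ and $x_2$. Thus $h_j\ge2$.

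*Step 3: the jump.* By Lemma 4.1, $h_j\equiv h_1\equiv\pm1\pmod q$. Since $h_j\ge2$, we get
$$h_j\ge q-1>\binom{N-1+d}{d}.$$
We also have $\theta+j\le2u$. So (4.1) yields
$$N\le2uw=2\,d!\,\bigl((\theta+1)w+d\bigr),$$
which is (2). ∎

## 5. Proof of the explicit bound

We prove $\mathbf A_n$ by induction. Let $n\ge2$ and $0<b<1$, and put
$$
N=\lfloor6n^2n!/b\rfloor,\qquad Q=Q(n,b)=N^n,\qquad\Lambda=\Lambda(n,b),\qquad b_0=\tfrac{n-1}{n}\,b.
$$
Then $Q(n-1,b_0)=\lfloor6(n-1)\,n!/b\rfloor^{n-1}\le Q$. So the induction hypothesis gives:

> $(\dagger)$ If $P$ has coefficient greater than $b_0$ for a Calabi–Yau pair of dimension at most $n-1$ over a field $\kappa$, then $c(P/\kappa)\mid\Lambda^{2n-3}$.

By Lemma 3.4 and induction, we may assume that $\dim X=n$, that $S\subset X$ is an ample prime divisor, that $(X,b'S)$ is klt, and that $-K_X\sim_{\mathbb Q}\tau S$, where $b<b'<\tau$. Put
$$r=c(S/k),\qquad q=\frac{r}{\gcd(r,\Lambda^{2n-2})}.$$
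If $q\le Q$, then $q\mid\Lambda$, so $r\mid\Lambda^{2n-1}$ as required. Assume from now on that $q>Q$.

**Step 1: $(X,S)$ is $q$-divisible.** Let $y\in S$, and let $k_1$ be the algebraic closure of $k$ in $k(y)$. The point $y$ lifts to a point $y_1\in X_{k_1}$ with residue field $k(y)$, so $c(y_1/k_1)=1$. Choose a component $S_1$ of $S_{k_1}$ through $y_1$. By (2.1),
$$r\mid c(S_1/k)=c(y/k)\,c(S_1/k_1).$$

Apply Lemma 3.2(a) to the identity of $X_{k_1}$, with the point $y_1$, the boundary $b'S_{k_1}$ and the divisor $S_1$. In outcome (1), $y_1$ is the generic point of $S_1$, so $c(S_1/k_1)=1$. In outcome (3), using (2.1) and $c(y_1/k_1)=1$,
$$c(S_1/k_1)\mid\nu\,c(P/k_1)\mid\nu\,c(P/k(y_1)).$$
Here $\nu<1/b\le Q$, and $(\dagger)$ applies to $P$. In both cases $c(S_1/k_1)\mid\Lambda^{2n-2}$.

Thus $r\mid\Lambda^{2n-2}c(y/k)$, that is, $q\mid c(y/k)$.

**Step 2: the width is large.** The pair $(X,S)$ is $1$-bounded, with $\Delta=(1+\tau)S$. Since $X$ is a klt Fano variety, any resolution $X'$ has $\chi(\mathcal O_{X'})=1$, and so $\chi(K_{X'})=(-1)^n$. Lemma 4.1 gives $h_1(X)\equiv(-1)^n\pmod q$. In particular $h_1(X)\ge1$.

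We have $N\ge2(n+1)!$. Since $n,N\ge2$, we also have
$$q\ge N^n+1\ge\binom{N-1+n}{n}+2.$$
Theorem 4.5(2) now gives
$$
2w(X)\ge\frac N{2\,n!}-n>\frac{3n^2}b-n-1>\frac{2n^2}b.
$$

**Step 3: conclusion.** Replace $k$ by its regular extension $k(X)$. This does not change $r$. As $w(X)>n^2/b$, there are a rational $\gamma<b/n$ and an effective $D\sim_{\mathbb Q}\gamma S$ with multiplicity greater than $n$ at a smooth point.

Put $b_1=b'-\gamma$, so that $b_1>b_0\ge b/2$. Then $(X,b_1S)$ is klt and log Fano. The pair $(X,b_1S+D)$ is not klt, and
$$-(K_X+b_1S+D)\sim_{\mathbb Q}(\tau-b')S$$
is ample. So Lemma 3.2(b) applies. Its three outcomes give, respectively:

1. $r=1$;
2. $r\le2/b_1<4/b\le Q$, so that $r\mid\Lambda$;
3. $r\mid\nu\,c(P/k)$, where $\nu<1/b_1\le Q$ and $c(P/k)\mid\Lambda^{2n-3}$ by $(\dagger)$.

In each case $r\mid\Lambda^{2n-2}$, which contradicts $q>Q$. This proves $\mathbf A_n$. By Proposition 3.3, Theorem 1.1(A) follows. ∎

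## 6. Proof of the linear bound

We first bound the number of singular centres, linearly in the inverse of their weight $\beta$.

**Lemma 6.1.** Let $(X,B)$ be a projective klt pair of dimension $n$ over an algebraically closed field, with $K_X+B\sim_{\mathbb Q}0$. Let $H$ be very ample, and let $0<\beta<1$. Let $T_1,\dots,T_s$ be distinct subvarieties of the same codimension $p\ge2$. Suppose that the ideal of each $T_i$ has lc threshold at most $1-\beta$ for $(X,B)$ at the generic point of $T_i$. Then
$$\beta s\le(n-1)^nH^n+n.$$

*Proof.* Cut $X$ by $n-p$ general members of $|H|$. This gives a klt pair $(X_1,B_1)$ of dimension $p$ with $K_{X_1}+B_1\sim_{\mathbb Q}(m-1)H$, where $m=n-p+1$. Choose points $x_i\in X_1\cap T_i$. They are distinct. Restricting a log resolution shows that there is a divisor $E_i$ with centre $x_i$ whose log discrepancy $a_i$ for $(X_1,B_1)$ satisfies
$$a_i\le(1-\beta)\operatorname{ord}_{E_i}\mathfrak m_{x_i}. \tag{6.1}$$

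*A pencil.* Let $\widetilde X\subset X_1\times\mathbb P^1$ be the total space of a general pencil in $|H|$, with projection $f:\widetilde X\to\mathbb P^1$. Let $\widetilde B$ be the pullback of $B_1$. By Bertini's theorem, $(\widetilde X,\widetilde B)$ is klt. The points $x_i$ lie outside the base locus and have distinct images $y_i\in\mathbb P^1$.

Every component of a member of the pencil contains a component of the base locus, and the member is smooth at the generic points of the base locus. Hence $f$ is smooth at the generic points of all its fibres.

Let $\mathcal L$ be the restriction of $\mathcal O(mH)\boxtimes\mathcal O(1)$ to $\widetilde X$, and put $\mathcal E=f_*\mathcal L$. By adjunction, $\mathcal L\sim_{\mathbb Q}K_{\widetilde X/\mathbb P^1}+\widetilde B$. Push forward the sequence
$$0\to\mathcal O((m-1)H)\boxtimes\mathcal O\to\mathcal O(mH)\boxtimes\mathcal O(1)\to\mathcal L\to0.$$
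We see that $\mathcal E$ has a subsheaf of degree $h^0(X_1,mH)$ whose quotient embeds in a trivial bundle. Using the degree bound for a nondegenerate projective variety, we obtain
$$\deg\mathcal E\le h^0(X_1,mH)\le m^pH^n+p\le(n-1)^nH^n+n. \tag{6.2}$$

*A ramified base change.* Let $g:\Gamma\to\mathbb P^1$ be a connected cyclic cover of degree $\ell$, totally ramified over every $y_i$. The scheme $\widetilde X\times_{\mathbb P^1}\Gamma$ is a Cartier divisor in the Cohen–Macaulay variety $X_1\times\Gamma$. It is regular in codimension one, by the property of $f$ noted above. So it is a normal variety.

Take a sufficiently high log resolution $Y$ of it, with maps $\rho:Y\to\widetilde X$ and $h:Y\to\Gamma$. Write
$$K_{Y/\Gamma}+D=\rho^*(K_{\widetilde X/\mathbb P^1}+\widetilde B),\qquad \mathcal E'=h_*\bigl(\rho^*\mathcal L\otimes\mathcal O_Y(-\lfloor D\rfloor)\bigr).$$
The pushforward of $D$ to the fibre product is the pullback of $\widetilde B$, which is effective. The horizontal coefficients of $D$ are less than $1$. Thus $\mathcal E'$ is a subsheaf of $g^*\mathcal E$ of full rank. By (F4), $\deg\mathcal E'\ge0$.

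*The colength.* Fix $i$, and let $v$ be a local parameter on $\Gamma$ at the point over $y_i$. Let $E'\subset Y$ be a prime divisor over $E_i$, with ramification index $r$. Put $e=\operatorname{ord}_{E'}v>0$.

A local parameter at $y_i$ pulls back to an element of $\mathfrak m_{x_i}$, and it has order $\ell e$ along $E'$. So (6.1) gives $ra_i\le(1-\beta)\ell e$. By the ramification formula,
$$\operatorname{coeff}_{E'}D=1-ra_i+(\ell-1)e\ \ge\ 1+(\beta\ell-1)e.$$
Hence local sections of $\mathcal E'$ vanish along $E'$ to order greater than $(\beta\ell-1)e$.

Choose a section $\sigma$ of $\mathcal L$ that does not vanish at $x_i$. Then $v^j\sigma\notin\mathcal E'$ for $0\le j\le\beta\ell-1$. So $g^*\mathcal E/\mathcal E'$ has length at least $\lfloor\beta\ell\rfloor$ over $y_i$. Summing over $i$ gives
$$0\le\deg\mathcal E'\le\ell\deg\mathcal E-s\lfloor\beta\ell\rfloor.$$
Let $\ell\to\infty$ and apply (6.2). ∎

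We now prove $\mathbf B_n$ by induction, with
$$C_1=2,\qquad C_n=C_{n-1}\cdot\max\{C_{n-1},\ (n-1)^n\delta_n+n\}.$$
In particular $C_2=22$.

Let $n\ge2$ and $C=C_{n-1}$. By Proposition 3.3, we may use Theorem 1.1(B), with constant $C$, whenever its dimension parameter is at most $n-1$. We shall also use the elementary inequality
$$\frac b{b+1-\beta}\le\beta\qquad\text{for }0<b\le\beta\le1. \tag{6.3}$$

Apply Lemma 3.4 and add a general member of $|-(K_{X'}+b'S')|_{\mathbb Q}$ to the boundary. This reduces us to an ordinary projective klt pair $(X,B)$ of dimension $n$ with $K_X+B\sim_{\mathbb Q}0$, where $X$ is Fano. Let $b$ now denote the coefficient of $S$.

Take a $\mathbb Q$-factorial terminalisation of $X$. The crepant pullback of $B$ is effective. Run an MMP for the canonical divisor. After renaming, $X$ is terminal, $X\to U$ is a Mori fibre space, and $(X,B)$ is still klt with $K_X+B\sim_{\mathbb Q}0$. The divisor $S$ may now be exceptional over $X$, but its coefficient is still $b$.

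**Case 1: $\dim U>0$ and $S$ dominates $U$.** Induction on the generic fibre and (2.1) give $b\,c(S/k)\le C$.

**Case 2: $\dim U>0$ and $S$ is vertical.** Extract $S$ if it is exceptional. The resulting model is of Fano type over $U$, as one sees from the pair $(X,sB)$ with $s<1$ close to $1$.

Run a $(-S)$-MMP over $U$. It does not contract $S$, and it ends with $-S$ semiample over $U$. Let $g:Y\to V$ be the resulting contraction over $U$, and let $B_Y$ be the crepant boundary. Then $g$ is of Fano type and $V\to U$ is birational. A multiple of $S$ is the pullback of an effective Cartier divisor on $V$. So $T=g(S)$ is a prime divisor.

Let $1-\beta$ be the lc threshold of $g^*T$ for $(Y,B_Y)$ over the generic point of $T$. Over a neighbourhood of that point, $(Y,B_Y+(1-\beta)g^*T)$ is a log Calabi–Yau fibration in which $S$ has coefficient at least $b+1-\beta$. In particular $\beta\ge b$. Since $n-\dim T-1\le n-1$, induction and (6.3) give
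$$b\,c(S/k(T))\le\frac{bC}{b+1-\beta}\le C\beta. \tag{6.4}$$

By (F3), $V$ carries a Calabi–Yau pair for which $T$ has coefficient $\beta$. Hence $\beta\,c(T/k)\le C$. By (2.1),
$$b\,c(S/k)\le b\,c(S/k(T))\,c(T/k)\le C\beta\,c(T/k)\le C^2.$$

**Case 3: $\dim U=0$.** Then $X_{\bar k}$ is a terminal Fano variety. Take $H$ as in (F5), and let $T$ be the centre of $S$ on $X$. If $T$ is a divisor, then
$$b\,c(S/k)\le B\cdot H^{n-1}=-K_X\cdot H^{n-1}\le\delta_n.$$

Otherwise, let $1-\beta$ be the lc threshold of the ideal of $T$ for $(X,B)$ at the generic point of $T$. On an affine neighbourhood of that point, add to $B$ many general divisors from this ideal, with small coefficients of total weight $1-\beta$. After shrinking, the resulting pair is lc, and $S$ has coefficient at least $b+1-\beta$. In particular $\beta\ge b$.

Apply the inductive form of Theorem 1.1(B) to the identity map of this neighbourhood. This gives (6.4) again. Lemma 6.1, applied to the geometric components of $T$, gives
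$$\beta\,c(T/k)\le(n-1)^n\delta_n+n.$$
Therefore $b\,c(S/k)\le C\bigl((n-1)^n\delta_n+n\bigr)$.

This proves $\mathbf B_n$. By Proposition 3.3, Theorem 1.1(B) follows. ∎

## 7. Lower bounds

**The order $1/t$ is optimal for every $n\ge1$.** Let $r\ge2$, and let $g(x_0,x_1)$ be an irreducible binary form of degree $r$ over $k=\mathbb Q$. On $Z=\mathbb A^{n+1}_k$, put
$$B_Z=\tfrac2r\{g=0\}+\sum_{i=2}^n\{x_i=0\}.$$
This pair is lc. The exceptional divisor $E$ of the blow-up of the origin has coefficient $1$.

Let $P$ be the intersection of $E$ with the strict transform of $\{g=0\}$. It is a prime divisor on $E$ with $c(P/k)=r$. Blowing up the generic point of $P$ gives a divisor $S$ of coefficient $t=2/r$, with $c(S/k)=r$.

Extract $S$ over $Z$, using the klt pair $(Z,sB_Z)$ with $s<1$ close to $1$, and take the crepant pullback of $B_Z$. We obtain a birational log Calabi–Yau fibration of Fano type. The image $T$ of $S$ is the origin, and
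$$\operatorname{sdeg}(S^{\rm nor}/T)=r=2/t.$$
Working over $\mathbb C(u)$ instead and spreading out over a curve gives such examples over $\mathbb C$, with the same $n$.

**The dependence on $n$ is at least $2^nn!$.** The group $G$ of signed permutations acts on $(\mathbb P^1)^n$ and preserves the toric boundary. Twist this pair by a Galois extension with group $G$. The toric valuation with weight $(1,2,\dots,n)$ has a free $G$-orbit. It therefore defines a prime divisor $S$ over the twisted pair, with coefficient $1$ and $c(S/k)=2^nn!$. So any valid constant in (B) satisfies $C_n\ge2^nn!$.
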